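\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[Product sets, rank, and word growth]{Product sets, rank, and word growth in discrete subgroups of semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balls in a non-elementary hyperbolic group grow purely exponentially for every generating set. In higher rank a polynomial factor can appear, and we determine how large it can be. Let $\Gamma$ be a Zariski dense discrete subgroup of a semisimple group of rank $r$ over local fields, such as $\SL_{r+1}(\Z)$. We find a finite set $F\subseteq\Gamma$ such that $|AFB|\geq c|A||B|/(1+\log|A|)^{r-1}$ for all nonempty finite $A,B\subseteq\Gamma$. It follows that in every word metric the ball of radius $n$ has between $\e^{hn}$ and $Cn^{r-1}\e^{hn}$ elements, where $h$ is the growth rate. The exponent $r-1$ is optimal in both statements.
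\end{abstract}

\section{Introduction}\label{sec:intro}

The size of the subexponential factor in the growth of a group plays a part in several recent papers, among them \cite{DingYang,FujiwaraNevo,SaksYehuda}. Let $\Gamma$ be generated by a finite symmetric set $S$ containing the identity, so that $S^n$ is the ball of radius $n$ in the word metric, and put $h=\lim n^{-1}\log|S^n|$. Submultiplicativity gives $|S^n|\geq\e^{hn}$, but from above it gives only $\e^{hn+o(n)}$. Coornaert \cite{Coornaert} showed that a non-elementary hyperbolic group satisfies
\begin{equation}\label{eq:pure}
	\e^{hn}\leq|S^n|\leq C\e^{hn}
\end{equation}
for every $S$, and Yang \cite{Yang} extended this to Cayley graphs with a contracting element. Both results rest on negative curvature in the Cayley graph itself. Our problem is to find the correct substitute for \eqref{eq:pure} in higher rank, for instance in $\SL_d(\Z)$, where the geodesics of a general word metric are not understood. The sharp estimates available for such groups, including those used in \cite{FujiwaraNevo}, concern metrics inherited from the ambient Lie group.

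Direct products show that \eqref{eq:pure} has to be weakened. Let $\Gamma$ be a product of $r$ free groups of rank two, and let $S$ consist of the standard generators of the factors, their inverses and the identity. A length $n$ can be divided among the factors in about $n^{r-1}$ ways, and each way accounts for about $3^n$ elements. Hence $|S^n|\asymp n^{r-1}3^n$, where $\asymp$ means that the ratio of the two sides stays between positive constants. This group is a lattice in $\SL_2(\R)^r$, which has rank $r$.

We prove that this example is extremal, and we do so by way of an inequality in which no metric appears. Let $\Gamma$ be a Zariski dense discrete subgroup of a product of semisimple groups over local fields, of total rank $r$. Theorem \ref{thm:main}, stated in Section \ref{sec:main}, provides a finite set $F\subseteq\Gamma$ and a constant $c>0$ such that
\begin{equation}\label{eq:product}
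	|AFB|\geq\frac{c\,|A||B|}{(1+\log\min\{|A|,|B|\})^{r-1}}
\end{equation}
for all nonempty finite $A,B\subseteq\Gamma$. In Section \ref{sec:optimal} we show that the denominator has the optimal order for every lattice in a real semisimple group without compact factors.

The application to growth is made in Section \ref{sec:applications}. If $\Gamma$ is finitely generated, then for every generating set $S$ as above we obtain
\begin{equation}\label{eq:growth}
	\e^{hn}\leq|S^n|\leq Cn^{r-1}\e^{hn},\qquad n\geq1.
\end{equation}
Thus $|S^n|\leq Cn^{d-2}\e^{hn}$ in $\SL_d(\Z)$ and in all of its finitely generated Zariski dense subgroups. The upper bound is attained by word metrics on irreducible lattices of each rank $r\geq2$. It also holds for other subadditive length functions, and for Zariski dense approximate subgroups of $\Gamma$. We do not determine the exact order of $|S^n|$ for an individual $S$, and we make no claim about groups whose Zariski closure is not semisimple.

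The closest earlier work is by Quint \cite{Quint}, who proved the upper bound in \eqref{eq:growth} for balls in the Riemannian metric of the symmetric space. His tool is a generic product $(a,b)\mapsto afb$, which is boundedly many-to-one on pairs with prescribed Cartan projections. The exponent $r-1$ arises there because a Riemannian sphere projects to a hypersurface in the Weyl chamber. Nothing of the kind is known for a word sphere. Sorting an arbitrary set by Cartan projection, one can extract from Quint's construction a version of \eqref{eq:product} with denominator $R^r$, where $R$ is the radius of $A$, and hence \eqref{eq:growth} with exponent $r$. We know of no better general bound in the literature. Theorem \ref{thm:main} removes the superfluous power and replaces the radius by $\log|A|$, which is $O(R)$ and may be arbitrarily smaller.

A second line of work concerns $|AB|$, with nothing inserted. Sapir \cite{Sapir} observed that the rapid decay property bounds $|A||B|/|AB|$ by a polynomial in the radius of $A$. This applies to cocompact lattices in $\SL_3$ \cite{Lafforgue,RRS}, and the estimate of Ma, Tiwari and Yu \cite{MTY} gives a subexponential bound for all cocompact lattices. For hyperbolic groups Saks and Yehuda \cite{SaksYehuda} obtained the optimal linear bound. No such bound holds in $\SL_3(\Z)$, where a unipotent element has exponentially many powers in $S^n$. In rank one, \eqref{eq:product} is close in spirit to the triple product theorems of Razborov \cite{Razborov} and Safin \cite{Safin} for free groups.

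The proof attaches to each $a\in A$ a box in the flag variety, whose shape is described by $r$ integer scales. For suitable $f$ the product $afb$ determines a point of this box, and this point and the scales together determine $a$ up to bounded ambiguity. The task is to choose $f$ so that the point also reveals the scales. We show in Section \ref{sec:rankone} that one scale can be recovered at bounded cost, and in Section \ref{sec:general} that each of the others can be recovered at a cost of order $\log|A|$. Several ingredients have well-known antecedents. The use of a finite set to achieve general position is due to Abels, Margulis and Soifer \cite{AMS}, and we work in horospherical coordinates as Str\"omberg \cite{Stromberg} did. Lemma \ref{lem:free} is a relative of the lemma of Benjamini and Schramm \cite{BS} on supported points, and Lemma \ref{lem:light} adapts the distinction between heavy and light edges introduced by Sleator and Tarjan \cite{ST}.

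\section{The rank one case}\label{sec:rankone}

In this section we prove the product inequality when $r=1$. The lemmas are formulated for every $r$, since all of them are needed again in Section \ref{sec:general}.

Throughout, $G=\mathbf G_1(k_1)\times\cdots\times\mathbf G_m(k_m)$, where each $k_\sigma$ is a local field of any characteristic and $\mathbf G_\sigma$ is a connected semisimple $k_\sigma$-group. The \emph{rank} $r$ of $G$ is the sum of the $k_\sigma$-ranks of the $\mathbf G_\sigma$, and we assume that $r\geq1$. Let $V$ be a neighborhood of the identity in $G$. We call a subset of $G$
\begin{enumerate}[label=\upshape(\alph*)]
	\item \emph{Zariski dense} if its projection to each $\mathbf G_\sigma$ is Zariski dense;
	\item \emph{generic} if it contains $\{g\in G:g_\sigma\in O_\sigma\text{ for all }\sigma\}$ for some nonempty Zariski open sets $O_\sigma\subseteq\mathbf G_\sigma$;
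	\item \emph{$V$-separated} if $a^{-1}a'\notin V$ for any two distinct elements $a,a'$ of it.
\end{enumerate}
Since each $\mathbf G_\sigma$ is irreducible, translates and finite intersections of generic sets are generic. A discrete subgroup is $V$-separated for some $V$. A $V$-separated set meets any left translate of a compact set in a number of points that is bounded in terms of $V$ and the compact set.

\begin{proposition}\label{prop:rankone}
	Suppose that $r=1$. Let $\Lambda$ be a Zariski dense subsemigroup of $G$ and let $V$ be a neighborhood of the identity. There are a finite set $F\subseteq\Lambda$ and a constant $c>0$ such that $|AFB|\geq c|A||B|$ whenever $A,B\subseteq G$ are finite and $A$ is $V$-separated.
\end{proposition}

The proof uses four lemmas, the first of which collects standard structure theory. In each factor fix a maximal split torus and two opposite minimal parabolic subgroups containing it. Let $P\subseteq G$ be the product of the groups of rational points of the first parabolic subgroups, and let $N\subseteq G$ be the corresponding product for the unipotent radicals of the second. Let $\alpha_1,\dots,\alpha_r$ be the simple roots of all the factors, for the order in which the roots of $N$ are positive. Choose $t_1,\dots,t_r$ in the product of the split tori, with $t_i$ in the factor to which $\alpha_i$ belongs, so that $|\alpha_i(t_i)|<1$ and $\alpha_j(t_i)=1$ for $j\neq i$. For example, $t_i$ may be a value of a multiple of the $i$-th fundamental coweight. For $v\in\Z^r$ and $u\in N$ write
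\begin{equation*}
	t^v=t_1^{v_1}\cdots t_r^{v_r},\qquad\theta_v(u)=t^vut^{-v}.
\end{equation*}
We denote the standard basis of $\Z^r$ by $e_1,\dots,e_r$ and the nonnegative integers by $\N_0$.

\begin{lemma}[Borel--Tits]\label{lem:structure}
	The following statements hold.
	\begin{enumerate}[label=\upshape(\roman*)]
		\item There is a compact set $\Omega\subseteq G$ such that every element of $G$ can be written as $nt^v\omega$ with $n\in N$, $v\in\Z^r$ and $\omega\in\Omega$.\label{en:iwasawa}
		\item The space $X=G/P$ is compact, and $u\mapsto uP$ identifies $N$ with an open subset of $X$. On this subset $nt^v$ acts by $u\mapsto n\theta_v(u)$.\label{en:cell}
		\item For each $i$ there are a closed subgroup $N_i\subseteq N$, a continuous homomorphism $\pi_i:N\to N_i$ equal to the identity on $N_i$, and an automorphism $\phi_i$ of $N_i$, such that $\pi_i\circ\theta_v=\phi_i^{v_i}\circ\pi_i$ for all $v$. As $j\to\infty$, $\phi_i^j$ converges to the identity element uniformly on compact sets.\label{en:projection}
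		\item If $Q\subseteq N$ is compact, then $\bigcup_{v\in\N_0^r}\theta_v(Q)$ is relatively compact in $N$.\label{en:bounded}
		\item For each $\xi\in X$, each $i$ and each $y\in N_i$, the set $\{g\in G:g\xi\in N,\ \pi_i(g\xi)\neq y\}$ is generic.\label{en:generic}
	\end{enumerate}
\end{lemma}

See \cite[\S\S20--21]{Borel} and \cite[ch.~I]{Margulis} for the underlying facts. Part \ref{en:iwasawa} holds because a minimal parabolic subgroup is cocompact in $G$ and the elements $t^v$ form a cocompact subgroup of its Levi factor. Part \ref{en:cell} describes the open Bruhat cell. In \ref{en:projection}, $N_i$ is the root group of $\alpha_i$, which includes $2\alpha_i$ when this is a root. The kernel of $\pi_i$ is generated by the remaining positive root groups, and $\phi_i$ is conjugation by $t_i$. In a faithful representation in which the split torus is diagonal, $\theta_v$ multiplies each nonzero entry of $u-I$ by the value at $t^v$ of a nonempty product of simple roots. This gives \ref{en:bounded} and the contraction in \ref{en:projection}. Finally, \ref{en:generic} holds because the Bruhat cell is Zariski open and $\pi_i$ comes from a nonconstant morphism. In $\SL_d$ one may take $N$ to be upper unitriangular, $P$ to be lower triangular, and $\pi_i(u)$ to be given by the $(i,i+1)$-entry of $u$.

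The second lemma is also well-known. We include its short proof because the fields $k_\sigma$ may differ.

\begin{lemma}\label{lem:generic}
	A Zariski dense subsemigroup $\Lambda$ of $G$ meets every generic set.
\end{lemma}
\begin{proof}
	We argue by induction on $m$. Let $O_1,\dots,O_m$ be nonempty Zariski open sets, and let $Z$ be the complement of $O_m$. By density the closed sets $\tau_m^{-1}Z$, $\tau\in\Lambda$, have empty intersection. The same is then true as $\tau$ ranges over some finite set $T\subseteq\Lambda$. The induction hypothesis gives $\lambda\in\Lambda$ with $\tau_\sigma\lambda_\sigma\in O_\sigma$ for all $\tau\in T$ and all $\sigma<m$; this condition is empty if $m=1$. Some $\tau\in T$ has $\tau_m\lambda_m\notin Z$, and $\tau\lambda$ is the element required.
\end{proof}

The third lemma produces the set $F$. It is essential that the set $U$ in its statement does not depend on $M$.

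\begin{lemma}\label{lem:separators}
	Let $\Lambda$ be a Zariski dense subsemigroup of $G$. There is a compact symmetric neighborhood $U$ of the identity in $N$, with $\theta_v(U)\subseteq U$ for all $v\in\N_0^r$, that has the following property. For every $M\geq1$ there are a finite set $F\subseteq\Lambda$ and an integer $L\geq1$ such that
	\begin{equation}\label{eq:contract}
		\phi_i^L(\pi_i(U^3))\subseteq\pi_i(U)\quad\text{for all }i,
	\end{equation}
	and such that for every $\omega\in\Omega$ and $\xi\in X$ there are $f_1,\dots,f_M\in F$ for which the points $u_k=\omega f_k\xi$ lie in $U$ and satisfy
	\begin{equation}\label{eq:apart}
		\pi_i(u_k^{-1}u_l)\notin\phi_i^L(\pi_i(U^6))\quad\text{for all }i\text{ and all }k\neq l.
	\end{equation}
\end{lemma}
\begin{proof}
	For each $(\omega,\xi)\in\Omega\times X$, Lemma \ref{lem:structure}\ref{en:generic} and Lemma \ref{lem:generic} give $s\in\Lambda$ with $\omega s\xi\in N$. By continuity and the compactness of $\Omega\times X$, there are a finite set $E\subseteq\Lambda$ and a relatively compact open set $O\subseteq N$ such that
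	\begin{equation}\label{eq:E}
		\text{for every }(\omega,\xi)\in\Omega\times X\text{ there is }s\in E\text{ with }\omega s\xi\in O.
	\end{equation}
	Enlarge $O$ so that it is symmetric and contains the identity, and let $U$ be the closure of $\bigcup_{v\in\N_0^r}\theta_v(O)$. It is compact by Lemma \ref{lem:structure}\ref{en:bounded}.

	Now fix $M$ and $(\omega,\xi)$. Choose $g_1,\dots,g_{M|E|}\in\Lambda$ one after another so that, for each $s\in E$, the points $\omega sg_k\xi$ lie in $N$ and have pairwise distinct images under every $\pi_i$. This is possible by Lemma \ref{lem:generic}, since each step imposes finitely many generic conditions. Apply \eqref{eq:E} to each pair $(\omega,g_k\xi)$. Some $s\in E$ serves for at least $M$ indices, which we relabel $1,\dots,M$. Put $f_k=sg_k$. The points $u_k=\omega f_k\xi$ then lie in $O$, and there are closed neighborhoods $J_i$ of the identity in $N_i$ with $\pi_i(u_k^{-1}u_l)\notin J_i$ for $k\neq l$.

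	With the same $f_k$ and $J_i$, these conditions persist on a neighborhood of $(\omega,\xi)$. Cover $\Omega\times X$ by finitely many such neighborhoods, let $F$ be the set of all the elements $f_k$ involved, and replace $J_i$ by the intersection of its finitely many versions. The set $\pi_i(U)$ contains $U\cap N_i$, so it is a neighborhood of the identity in $N_i$. By Lemma \ref{lem:structure}\ref{en:projection} we may choose $L$ so that $\phi_i^L(\pi_i(U^6))\subseteq J_i\cap\pi_i(U)$ for all $i$. This gives \eqref{eq:contract} and \eqref{eq:apart}.
\end{proof}

We next fix the constants, given $\Lambda$ and $V$. Take $U$ from Lemma \ref{lem:separators}. Let $K_1$ be the largest size of a subset of $U^3$ in which distinct elements $y,y'$ satisfy $y^{-1}y'\notin U$. Let $K_2$ be the largest size of a $V$-separated subset of $U^3\Omega$. Both numbers are finite by compactness. Put
\begin{equation*}
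	M=r+K_1+2K_2,
\end{equation*}
and take $F$ and $L$ from Lemma \ref{lem:separators} for this $M$.

Let $A\subseteq G$ be nonempty, finite and $V$-separated. For each $a\in A$ fix a decomposition $a=n_at^{v(a)}\omega_a$ as in Lemma \ref{lem:structure}\ref{en:iwasawa}. We call the coordinates of $v(a)$ the \emph{scales} of $a$, and the set
\begin{equation*}
	Q_a=n_a\theta_{v(a)}(U)
\end{equation*}
the \emph{box} of $a$. If $v(a)=v$ and $z\in n_a\theta_v(U^3)$, then $a\in zt^vU^3\Omega$. Hence
\begin{equation}\label{eq:overlap}
	\big|\{a\in A:v(a)=v,\ z\in n_a\theta_v(U^3)\}\big|\leq K_2\quad\text{for all }v\in\Z^r\text{ and }z\in N.
\end{equation}
Given $a\in A$ and $\xi\in X$, choose $f_k$ and $u_k$ as in Lemma \ref{lem:separators} for the pair $(\omega_a,\xi)$, and define
\begin{equation}\label{eq:points}
	z_k(a,\xi)=af_k\xi=n_a\theta_{v(a)}(u_k)\in Q_a,\qquad k=1,\dots,M.
\end{equation}

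Partition $A$ into \emph{columns} according to the values of $v_1(a),\dots,v_{r-1}(a)$ and the residue of $v_r(a)$ modulo $L$. A point of $Q_a$ is \emph{free for $a$} if it lies in no box $Q_{a'}$ with $a'$ in the column of $a$ and $v_r(a')>v_r(a)$. The fourth lemma says that free points are plentiful. If any two boxes in a column were nested or disjoint, it would express the fact that a forest has fewer edges than vertices.

\begin{lemma}\label{lem:free}
	Fix $\xi\in X$. For at least half of the elements $a\in A$, at least $r$ of the points $z_1(a,\xi),\dots,z_M(a,\xi)$ are free for $a$.
\end{lemma}
\begin{proof}
	Call $a$ \emph{blocked} if fewer than $r$ of its points are free. It suffices to show that at most half of the elements of a column $A'$ are blocked. There is $v^0\in\Z^r$ such that each $a\in A'$ has $v(a)=v^0+p(a)Le_r$ with $p(a)\in\N_0$. The sets
	\begin{equation*}
		U_p=\theta_{v^0+pLe_r}(U),\qquad p\in\N_0,
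	\end{equation*}
	are symmetric and decrease with $p$, and $Q_a=n_aU_{p(a)}$ for $a\in A'$.

	Choose subsets $Y_0\subseteq Y_1\subseteq\cdots$ of $\{n_a:a\in A'\}$ such that $Y_p$ is maximal subject to $y^{-1}y'\notin U_p$ for distinct $y,y'\in Y_p$. The sets can be taken nested because $U_{p+1}\subseteq U_p$. By maximality, $n_a\in Y_pU_p$ for all $a\in A'$ and all $p$.

	Let $a\in A'$ be blocked, and write $p=p(a)$ and $z_k=z_k(a,\xi)$. If $z_k$ is not free, then it lies in $n_{a'}U_{p+1}$ for some $a'\in A'$, and therefore in $y_kU_{p+1}^2$ for some $y_k\in Y_{p+1}$. Since $z_k\in n_aU_p$, we have
	\begin{equation*}
		y_k\in n_aU_p^3.
	\end{equation*}
	The points $y_k$ are distinct. Indeed, $y_k=y_l$ would give $z_k^{-1}z_l\in U_{p+1}^4$, that is, $u_k^{-1}u_l\in\theta_{Le_r}(U^4)$. For $k\neq l$ this contradicts \eqref{eq:apart} with $i=r$. There are at least $M-r+1$ points $y_k$, and by the definition of $K_1$ at most $K_1$ of them lie in $Y_p$. Thus $n_aU_p^3$ contains more than $2K_2$ points of $Y_{p+1}\setminus Y_p$.

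	Now count the pairs $(a,y)$ in which $a\in A'$ is blocked and
	\begin{equation*}
		y\in n_aU_{p(a)}^3\cap(Y_{p(a)+1}\setminus Y_{p(a)}).
	\end{equation*}
	Each blocked $a$ occurs in more than $2K_2$ pairs. On the other hand, the sets $Y_{p+1}\setminus Y_p$ are disjoint, so $y$ determines $p(a)$ and hence $v(a)$. By \eqref{eq:overlap}, each $y$ occurs in at most $K_2$ pairs. There are at most $|A'|$ possible points $y$, so at most $|A'|/2$ elements of $A'$ are blocked.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rankone}]
	Call $(a,b)\in A\times B$ \emph{good} if some $z_k(a,bP)$ is free for $a$. For such a pair fix one such $k$, and put $x=af_kb\in AFB$. By Lemma \ref{lem:free} there are at least $|A||B|/2$ good pairs. We bound the number that give the same $x$.

	The point $z=xP$ lies in $Q_a$ and is free for $a$. Since $r=1$, there are at most $L$ columns. Once the column of $a$ is known, $v(a)$ is determined as the largest scale of an element of that column whose box contains $z$. By \eqref{eq:overlap} there remain at most $K_2$ possibilities for $a$. There are at most $|F|$ possibilities for $f_k$, and then $b=f_k^{-1}a^{-1}x$. Hence $|AFB|\geq|A||B|/(2LK_2|F|)$.
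\end{proof}

\section{The general case}\label{sec:general}

When $r\geq2$ the number of columns is unbounded, and may be as large as $|A|$. To extend Proposition \ref{prop:rankone} we arrange that the point $xP$ leaves few candidates for the column of $a$. The notation of Section \ref{sec:rankone} remains in force.

\subsection{Light scales}\label{sec:light}

Fix $i\in\{1,\dots,r\}$ and put $W_i=\pi_i(U^3)$. This set is symmetric and satisfies $\phi_i(W_i)\subseteq W_i$. For $y\in N_i$ and $j\in\Z$ define
\begin{equation*}
	w_i(y,j)=\big|\{a\in A:\pi_i(n_a)\in y\,\phi_i^j(W_i)\}\big|.
\end{equation*}
As a function of $j$ it is nonincreasing. We say that $j$ is \emph{$i$-light at $y$} if
\begin{equation*}
	w_i(y,j)\geq1\quad\text{and}\quad w_i(y,j+L)\leq\tfrac12w_i(y,j).
\end{equation*}
The model is a rooted tree, in which an edge is light if it leads to a subtree containing at most half of the leaves below its upper end. A descending path contains logarithmically many light edges, and all but at most one of the edges leaving a vertex are light. Both properties have counterparts here.

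\begin{lemma}\label{lem:light}
	Let $i\in\{1,\dots,r\}$.
	\begin{enumerate}[label=\upshape(\alph*)]
		\item For each $y\in N_i$, at most $L(1+\log_2|A|)$ integers are $i$-light at $y$.\label{en:few}
		\item For each $a\in A$ and $\xi\in X$, the scale $v_i(a)$ is $i$-light at $\pi_i(z_k(a,\xi))$ for all but at most one $k$.\label{en:most}
	\end{enumerate}
\end{lemma}
\begin{proof}
	Suppose that $j_1<\cdots<j_q$ are $i$-light at $y$ and congruent modulo $L$. Then $w_i(y,j_{p+1})\leq w_i(y,j_p+L)\leq w_i(y,j_p)/2$ for each $p<q$. Hence $1\leq w_i(y,j_q)\leq2^{1-q}|A|$. Summing the resulting bound on $q$ over the residue classes proves \ref{en:few}.

	For \ref{en:most}, write $j=v_i(a)$ and
	\begin{equation*}
		y_k=\pi_i(z_k(a,\xi))=\pi_i(n_a)\,\phi_i^j(\pi_i(u_k)).
	\end{equation*}
	The element $a$ is itself counted by $w_i(y_k,j)$, so $w_i(y_k,j)\geq1$. We have $y_k^{-1}y_l=\phi_i^j(\pi_i(u_k^{-1}u_l))$. By \eqref{eq:apart}, the sets $y_l\phi_i^{j+L}(W_i)$, $l=1,\dots,M$, are therefore pairwise disjoint. By \eqref{eq:contract}, for every $k$ and $l$,
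	\begin{equation*}
		y_l\phi_i^{j+L}(W_i)\subseteq y_k\phi_i^j\big(\pi_i(U^2)\,\phi_i^L(W_i)\big)\subseteq y_k\phi_i^j(W_i).
	\end{equation*}
	It follows that $w_i(y_k,j)\geq w_i(y_k,j+L)+w_i(y_l,j+L)$ whenever $k\neq l$. Choose $l$ to maximize $w_i(y_l,j+L)$. Then $j$ is $i$-light at $y_k$ for every $k\neq l$.
\end{proof}

\subsection{Main result}\label{sec:main}

We can now give the product inequality in every rank.

\begin{theorem}\label{thm:main}
	Let $G$ be a finite product of groups of rational points of connected semisimple groups over local fields, of rank $r\geq1$.
	\begin{enumerate}[label=\upshape(\alph*)]
		\item Let $\Lambda$ be a Zariski dense subsemigroup of $G$ and let $V$ be a neighborhood of the identity. There are a finite set $F\subseteq\Lambda$ and a constant $c>0$ such that
		\begin{equation*}
			|AFB|\geq\frac{c\,|A||B|}{(1+\log|A|)^{r-1}}
		\end{equation*}
		whenever $A,B\subseteq G$ are nonempty and finite and $A$ is $V$-separated.\label{en:maina}
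		\item Let $\Gamma$ be a Zariski dense discrete subgroup of $G$. There are a finite set $F\subseteq\Gamma$ and a constant $c>0$ such that \eqref{eq:product} holds for all nonempty finite $A,B\subseteq\Gamma$.\label{en:mainb}
	\end{enumerate}
\end{theorem}

\begin{proof}
	Take $F$, $L$ and $K_2$ as in Section \ref{sec:rankone}; they depend only on $G$, $\Lambda$ and $V$. Call $(a,b)\in A\times B$ \emph{good} if there is an index $k$ for which the point $z=z_k(a,bP)$ satisfies the following two conditions.
	\begin{enumerate}[label=\upshape(\roman*)]
		\item $z$ is free for $a$.\label{en:c1}
		\item $v_i(a)$ is $i$-light at $\pi_i(z)$ for each $i\leq r-1$.\label{en:c2}
	\end{enumerate}
	Fix $b$. By Lemma \ref{lem:free}, at least half of the elements $a$ have at least $r$ indices satisfying \ref{en:c1}. By Lemma \ref{lem:light}\ref{en:most}, at most $r-1$ indices violate \ref{en:c2}. So there are at least $|A||B|/2$ good pairs. For each of them fix a suitable $k$, and put $x=af_kb\in AFB$.

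	We bound the number of good pairs that give the same $x$. By \eqref{eq:points}, $x$ determines $z=xP$. By \ref{en:c2} and Lemma \ref{lem:light}\ref{en:few}, each of $v_1(a),\dots,v_{r-1}(a)$ then has at most $L(1+\log_2|A|)$ possible values. The residue of $v_r(a)$ modulo $L$ has $L$ possible values. These data specify the column of $a$. By \ref{en:c1}, $v_r(a)$ is the largest value of $v_r(a')$ among the elements $a'$ of this column with $z\in Q_{a'}$, so $v(a)$ is now determined. There remain at most $K_2$ possibilities for $a$, by \eqref{eq:overlap}, and at most $|F|$ for $f_k$. Together with $x$ these determine $b$. Therefore
	\begin{equation*}
		|AFB|\geq\frac{|A||B|}{2K_2|F|L^r(1+\log_2|A|)^{r-1}},
	\end{equation*}
	which proves \ref{en:maina}.

	For \ref{en:mainb}, take $\Lambda=\Gamma$, choose $V$ so that $\Gamma$ is $V$-separated, and replace $F$ by $F\cup F^{-1}$. Then $|AFB|=|B^{-1}FA^{-1}|$, and we may apply \ref{en:maina} to either expression.
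\end{proof}

The theorem covers every finitely generated Zariski dense subgroup of $\mathbf G(k)$, where $k$ is a global field and $\mathbf G$ is a nontrivial connected semisimple $k$-group. The matrix entries of such a subgroup are integral outside a finite set of places, which we take to contain the archimedean ones. The subgroup is discrete in the product of the groups $\mathbf G(k_\sigma)$ over these places.

Three examples show why the hypotheses are there. First, the set $F$ cannot be omitted: if $A=B=\{g,g^2,\dots,g^n\}$ with $g$ of infinite order, then $|AB|<2n$. Second, Zariski density cannot be dropped. If $\Gamma$ is an infinite amenable discrete subgroup, then for any finite $A,F\subseteq\Gamma$ some F{\o}lner set $B$ has $|AFB|\leq2|B|$. Third, discreteness cannot be dropped. The group $\SL_2(\Z[\sqrt2])$ is a Zariski dense subgroup of the rank one group $\SL_2(\R)$. It is also a lattice in $\SL_2(\R)^2$, so by Proposition \ref{prop:optimal} below it does not satisfy \eqref{eq:product} with $r=1$.

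\subsection{Optimality of the exponent}\label{sec:optimal}

The logarithmic loss in \eqref{eq:product} is present in every real lattice, whether or not it is cocompact. The counting argument below is the mixing argument of Eskin and McMullen \cite{EM}, in the rough form that suffices here.

\begin{proposition}\label{prop:optimal}
	Let $G=\mathbf G(\R)$ have rank $r\geq1$ and no compact simple factor, and let $\Gamma$ be a lattice in $G$. For every finite $F\subseteq\Gamma$ there are a constant $C$ and arbitrarily large finite sets $A\subseteq\Gamma$ with
	\begin{equation*}
		|AFA|\leq\frac{C|A|^2}{(\log|A|)^{r-1}}.
	\end{equation*}
\end{proposition}
\begin{proof}
	Let $\kappa$ be the Cartan projection of $G$, and let $2\rho$ be the sum of the positive roots counted with multiplicity. The function $\ell(g)=2\rho(\kappa(g))$ is continuous, proper and subadditive. Put $D_R=\{g\in G:\ell(g)\leq R\}$, and let $\mu$ be a Haar measure. We claim that
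	\begin{equation}\label{eq:count}
		|\Gamma\cap D_R|\asymp R^{r-1}\e^R\quad\text{for large }R.
	\end{equation}
	In Cartan coordinates $\mu$ has density proportional to $\prod_{\alpha>0}(\sinh\alpha(H))^{m_\alpha}$, where $m_\alpha$ is the multiplicity of $\alpha$. This is at most $\e^{2\rho(H)}$, and is comparable to it when all simple roots are at least one at $H$. Hence $\mu(D_R)\asymp R^{r-1}\e^R$ for large $R$. The upper bound in \eqref{eq:count} follows because $\Gamma$ is discrete and $\ell$ is subadditive.

	For the lower bound, let $G^\circ$ be the identity component of $G$, let $\Gamma^\circ=\Gamma\cap G^\circ$, and let $W\subseteq G^\circ$ be a compact neighborhood of the identity. Denote by $\bar W$ its image in $\Gamma^\circ\backslash G^\circ$. By the Howe--Moore theorem \cite{HM}, the measure of $\bar Wg\cap\bar W$ has a positive limit as $g\in G^\circ$ tends to infinity in every simple factor. So there are $\delta,R_0>0$ such that this measure is at least $\delta$ whenever all simple roots exceed $R_0$ at $\kappa(g)$. The set $D_R'$ of such $g$ in $D_R\cap G^\circ$ still satisfies $\mu(D_R')\asymp R^{r-1}\e^R$ for large $R$. Since $G$ is unimodular,
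	\begin{equation*}
		\delta\,\mu(D_R')\leq\sum_{\gamma\in\Gamma^\circ}\int_{D_R'}\mu(Wg\cap\gamma W)\,\mathrm d\mu(g)\leq\mu(W)^2\,|\Gamma\cap WD_RW^{-1}|.
	\end{equation*}
	As $WD_RW^{-1}\subseteq D_{R+O(1)}$, this proves \eqref{eq:count}.

	Finally take $A=\Gamma\cap D_R$. Then $AFA\subseteq\Gamma\cap D_{2R+O(1)}$, so \eqref{eq:count} gives $|AFA|=O(R^{r-1}\e^{2R})=O(|A|^2/R^{r-1})$. It also gives $\log|A|\asymp R$.
\end{proof}

\section{Applications to growth}\label{sec:applications}

We apply Theorem \ref{thm:main} first to general length functions and then to word metrics.

\subsection{Length functions and approximate semigroups}\label{sec:length}

Following \cite{SaksYehuda}, we call a subset $\Delta$ of a group $\Gamma$ an \emph{approximate semigroup} if $\Delta\Delta\subseteq\Delta Y$ for some finite $Y\subseteq\Gamma$. Subgroups, subsemigroups and approximate subgroups are examples. Saks and Yehuda ask in which groups such sets have a well-defined exponential growth rate, and prove that they do in groups with rapid decay. For subgroups of acylindrically hyperbolic groups see Schesler \cite{Schesler}. The next result answers the question for Zariski dense approximate semigroups in our setting, and bounds the subexponential factor as well.

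\begin{theorem}\label{thm:length}
	Let $\Gamma$ be a discrete subgroup of $G$, and let $\ell:\Gamma\to[0,\infty)$ satisfy $\ell(gg')\leq\ell(g)+\ell(g')$. Let $\Delta\subseteq\Gamma$ be an approximate semigroup that generates a Zariski dense subsemigroup of $G$. Put
	\begin{equation*}
		\nu(R)=|\{g\in\Delta:\ell(g)\leq R\}|,\qquad h=\liminf_{R\to\infty}\frac1R\log\nu(R),
	\end{equation*}
	and suppose that $h<\infty$. Then there is a constant $C$ such that
	\begin{equation*}
		\nu(R)\leq CR^{r-1}\e^{hR}\quad\text{for all }R\geq1.
	\end{equation*}
	In particular, the limit inferior defining $h$ is a limit.
\end{theorem}

When $\Delta=\Gamma$ and $\ell$ is displacement in the symmetric space, this is the bound of Quint recalled in Section \ref{sec:intro}. Theorem \ref{thm:length} requires no relation between $\ell$ and the geometry of $G$.

\begin{proof}
	Since $\nu$ is nondecreasing and $h<\infty$, every $\nu(R)$ is finite. Take $F$ from Theorem \ref{thm:main}\ref{en:maina}, with $\Lambda$ the semigroup generated by $\Delta$ and with $V$ chosen so that $\Gamma$ is $V$-separated. By induction $\Delta^{k+1}\subseteq\Delta Y^k$ for all $k\geq1$. Hence $\Delta F\Delta\subseteq\Delta Y'$ for some finite $Y'\subseteq\Gamma$. If $afb=gy$ with $a,b,g\in\Delta$, $f\in F$ and $y\in Y'$, then $\ell(g)\leq\ell(a)+\ell(b)+D$, where
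	\begin{equation*}
		D=1+\max_{f\in F}\ell(f)+\max_{y\in Y'}\ell(y^{-1}).
	\end{equation*}
	Choose $R_0\geq1$ with $\nu(R_0)\geq1$. For $R,R'\geq R_0$, apply Theorem \ref{thm:main}\ref{en:maina} to the sets counted by $\nu(R)$ and $\nu(R')$. We obtain
	\begin{equation*}
		\nu(R+R'+D)\geq q(R)\,\nu(R'),\qquad\text{where}\quad q(R)=\frac{c\,\nu(R)}{|Y'|(1+\log\nu(R))^{r-1}}.
	\end{equation*}
	Iterating in $R'$ gives $\nu(R_0+k(R+D))\geq q(R)^k$ for all $k\geq1$. Since $\nu$ is nondecreasing, it follows that $q(R)\leq\e^{h(R+D)}$. Thus
	\begin{equation}\label{eq:bootstrap}
		\nu(R)\leq C'(1+\log\nu(R))^{r-1}\e^{hR}\quad\text{for all }R\geq R_0,
	\end{equation}
	with $C'$ independent of $R$. The factor $(1+\log\nu(R))^{r-1}$ is $O(\nu(R)^{1/2})$, so \eqref{eq:bootstrap} implies that $\log\nu(R)=O(R)$. Substituting this back into \eqref{eq:bootstrap} gives the bound for $R\geq R_0$. Enlarging $C$ covers $1\leq R\leq R_0$.
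\end{proof}

\subsection{Word metrics}\label{sec:word}

Let $S$ be a finite symmetric generating set containing the identity, and write $\Sigma_n=S^n\setminus S^{n-1}$ for the sphere of radius $n\geq1$. Part \ref{en:expand} of the following theorem is the analog in rank $r$ of Nica's expansion theorem for spheres in hyperbolic groups \cite[Theorem~2.5]{Nica}.

\begin{theorem}\label{thm:word}
	Let $\Gamma$ be a finitely generated Zariski dense discrete subgroup of $G$. Let $S$ be any finite symmetric generating set containing the identity, and put $h=\lim n^{-1}\log|S^n|$. There are constants $c,C>0$ such that the following hold for all $n\geq1$.
	\begin{enumerate}[label=\upshape(\alph*)]
		\item $\e^{hn}\leq|S^n|\leq Cn^{r-1}\e^{hn}$.\label{en:balls}
		\item $|\Sigma_nB|\geq c\,n^{1-r}|S^n||B|$ for every finite $B\subseteq\Gamma$.\label{en:expand}
	\end{enumerate}
\end{theorem}
\begin{proof}
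	The lower bound in \ref{en:balls} follows from submultiplicativity. The upper bound is Theorem \ref{thm:length}, with $\Delta=\Gamma$ and $\ell$ the word length.

	For \ref{en:expand}, take $F$ from Theorem \ref{thm:main}\ref{en:mainb} and choose $D$ with $F\subseteq S^D$. If $n\geq D$, then $S^nB\supseteq S^{n-D}FB$. Moreover $|S^{n-D}|\geq|S^n|/|S^D|$ and $\log|S^{n-D}|\leq n\log|S|$. Theorem \ref{thm:main} therefore gives a constant $c'>0$ with
	\begin{equation}\label{eq:ballexpand}
		|S^nB|\geq c'n^{1-r}|S^n||B|.
	\end{equation}
	After decreasing $c'$, this holds for all $n\geq1$.

	It remains to pass from balls to spheres. The group $\Gamma$ is infinite, so Theorem \ref{thm:main} with a fixed large set $A$ gives $p\geq1$ such that $|S^pZ|\geq2|Z|$ for all finite $Z\subseteq\Gamma$. Each $g\in S^p$ satisfies $|gZ\setminus Z|\leq p|SZ\setminus Z|$. Hence $|SZ\setminus Z|\geq\varepsilon|Z|$, where $\varepsilon=1/(p|S^p|)$. With $Z=S^{n-1}B$ we have $SZ\setminus Z\subseteq\Sigma_nB$, and so
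	\begin{equation*}
		|\Sigma_nB|\geq\varepsilon|S^{n-1}B|\geq\varepsilon|S^nB|/|S|.
	\end{equation*}
	Together with \eqref{eq:ballexpand}, this proves \ref{en:expand}.
\end{proof}

Two consequences of \ref{en:balls} are worth recording. The first is that $n^{-1}\log|S^n|$ approximates $h$ with error at most $((r-1)\log n+\log C)/n$. Finitely generated linear groups have solvable word problem \cite{Rabin}, and hence so does $\Gamma$. Thus $h$ is a computable real number for each fixed $\Gamma$ and $S$.

The second concerns automata. Put $\Sigma_0=\{1\}$, and suppose that $|\Sigma_n|=x^\top H^ny$ for all $n\geq0$. Here $H$ is the adjacency matrix of a finite directed graph, $x$ and $y$ are the indicator vectors of its initial and accepting vertices, and every vertex lies on a path from an initial to an accepting vertex. For large $|z|$ we have
\begin{equation*}
	\sum_{n\geq0}|\Sigma_n|z^{-n-1}=-x^\top(H-zI)^{-1}y.
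\end{equation*}
By \cite[Theorem~3.1(b)]{BeareToda}, the spectral radius of $H$ is a pole of this function. Its order is the largest number of strongly connected components of maximal spectral radius visited by one path. This spectral radius must be $\e^h$, and by \ref{en:balls} the order is at most $r$. So no path visits more than $r$ such components.

Our last example shows that the upper bound in \ref{en:balls} is attained in irreducible lattices of each rank $r\geq2$. Let $d=r+1$, $k=\mathbb F_q((\tau))$, $G=\PGL_d(k)$ and $K=\PGL_d(\mathbb F_q[[\tau]])$. Cartwright and Steger \cite{CS} constructed lattices $\Gamma\subseteq G$ that act simply transitively on $G/K$. They are Zariski dense by the density theorem \cite[ch.~II, \S4]{Margulis}. If $g\in G$ has singular values $q^{s_1}\geq\cdots\geq q^{s_d}$, put
\begin{equation*}
	\kappa(g)=(s_1-s_2,\dots,s_r-s_d)\in\N_0^r,\qquad\ell(g)=\sum_{i=1}^ri(d-i)\kappa_i(g).
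\end{equation*}
The function $\ell$ is symmetric. It is subadditive because
\begin{equation*}
	\ell(g)=2\sum_{i=1}^r\Big(\log_q\|\wedge^ig\|-\frac id\log_q|\det g|\Big).
\end{equation*}
By simple transitivity, the number of $\gamma\in\Gamma$ with $\kappa(\gamma)=\kappa(g)$ equals $|KgK/K|$, which is comparable to $q^{\ell(g)}$ by \cite[ch.~V, \S2]{Macdonald}. Summing over $\N_0^r$ gives
\begin{equation*}
	|\{\gamma\in\Gamma:\ell(\gamma)\leq R\}|\asymp R^{r-1}q^R\quad\text{for }R\geq1.
\end{equation*}
Let $R_0=\prod_{i=1}^ri(d-i)$ and $S=\{\gamma\in\Gamma:\ell(\gamma)\leq R_0\}$. If $\kappa(\gamma)=v+v'$ with $v,v'\in\N_0^r$, then the Cartan decomposition and the equality $G=\Gamma K$ give $\gamma=\gamma_1\gamma_2$ with $\gamma_1,\gamma_2\in\Gamma$, $\kappa(\gamma_1)=v$ and $\kappa(\gamma_2)=v'$. Split the $i$-th coordinate of $\kappa(\gamma)$ into pieces of size $R_0/(i(d-i))$ and one remainder. This expresses $\gamma$ as a product of at most $\ell(\gamma)/R_0+r$ elements of $S$. Consequently
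\begin{equation*}
	\{\gamma\in\Gamma:\ell(\gamma)\leq(n-r)R_0\}\subseteq S^n\subseteq\{\gamma\in\Gamma:\ell(\gamma)\leq nR_0\},
\end{equation*}
and $|S^n|\asymp n^{r-1}\e^{hn}$ with $h=R_0\log q$.

\begin{thebibliography}{99}

\bibitem{AMS} H.~Abels, G.~A. Margulis and G.~A. Soifer, Semigroups containing proximal linear maps, \emph{Israel J. Math.} 91 (1995), 1--30.

\bibitem{BeareToda} B.~K. Beare and A.~A. Toda, Reducible Markov modulation, pole order, and tail behavior in random growth models, \emph{J. Appl. Probab.}, to appear.

\bibitem{BS} I.~Benjamini and O.~Schramm, Recurrence of distributional limits of finite planar graphs, \emph{Electron. J. Probab.} 6 (2001), no.~23.

\bibitem{Borel} A.~Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{CS} D.~I. Cartwright and T.~Steger, A family of $\tilde A_n$-groups, \emph{Israel J. Math.} 103 (1998), 125--140.

\bibitem{Coornaert} M.~Coornaert, Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov, \emph{Pacific J. Math.} 159 (1993), 241--270.

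\bibitem{DingYang} L.~Ding and W.~Yang, Sublinear projection tracking in acylindrically hyperbolic groups, arXiv:2607.25555.

\bibitem{EM} A.~Eskin and C.~McMullen, Mixing, counting, and equidistribution in Lie groups, \emph{Duke Math. J.} 71 (1993), 181--209.

\bibitem{FujiwaraNevo} K.~Fujiwara and A.~Nevo, Hardy--Littlewood maximal operator on spaces with exponential volume growth, arXiv:2505.07682.

\bibitem{HM} R.~E. Howe and C.~C. Moore, Asymptotic properties of unitary representations, \emph{J. Funct. Anal.} 32 (1979), 72--96.

\bibitem{Lafforgue} V.~Lafforgue, A proof of property (RD) for cocompact lattices of $\SL(3,\R)$ and $\SL(3,\mathbb C)$, \emph{J. Lie Theory} 10 (2000), 255--267.

\bibitem{MTY} Q.~Ma, S.~Tiwari and G.~Yu, Decay rate and the Baum--Connes conjecture for high rank cocompact lattices, arXiv:2612.24252.

\bibitem{Macdonald} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

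\bibitem{Margulis} G.~A. Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem{Nica} B.~Nica, Norms of spherical averaging operators for some geometric group actions, preprint, 2024.

\bibitem{Quint} J.-F. Quint, Divergence exponentielle des sous-groupes discrets en rang sup\'erieur, \emph{Comment. Math. Helv.} 77 (2002), 563--608.

\bibitem{Rabin} M.~O. Rabin, Computable algebra, general theory and theory of computable fields, \emph{Trans. Amer. Math. Soc.} 95 (1960), 341--360.

\bibitem{RRS} J.~Ramagge, G.~Robertson and T.~Steger, A Haagerup inequality for $\tilde A_1\times\tilde A_1$ and $\tilde A_2$ buildings, \emph{Geom. Funct. Anal.} 8 (1998), 702--731.

\bibitem{Razborov} A.~A. Razborov, A product theorem in free groups, \emph{Ann. of Math.} 179 (2014), 405--429.

\bibitem{Safin} S.~R. Safin, Powers of sets in free groups, \emph{Sb. Math.} 202 (2011), 1661--1666.

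\bibitem{SaksYehuda} M.~Saks and G.~Yehuda, Growth of approximate groups in hyperbolic groups, arXiv:2606.13632.

\bibitem{Sapir} M.~Sapir, The rapid decay property and centroids in groups, \emph{J. Topol. Anal.} 7 (2015), 513--541.

\bibitem{Schesler} E.~Schesler, The relative exponential growth rate of subgroups of acylindrically hyperbolic groups, arXiv:1611.06393.

\bibitem{ST} D.~D. Sleator and R.~E. Tarjan, A data structure for dynamic trees, \emph{J. Comput. System Sci.} 26 (1983), 362--391.

\bibitem{Stromberg} J.-O. Str\"omberg, Weak type $L^1$ estimates for maximal functions on non-compact symmetric spaces, \emph{Ann. of Math.} 114 (1981), 115--126.

\bibitem{Yang} W.~Yang, Statistically convex-cocompact actions of groups with contracting elements, \emph{Int. Math. Res. Not.} (2019), 7259--7323.

\end{thebibliography}

\end{document}
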